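\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\FQ}{\mathbb{F}_Q}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{A One-Lemma Proof that the Coupled-Layer Code is an MSR Code with All-Node Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof that the coupled-layer code of Sasidharan, Vajha and Kumar is a Minimum Storage Regenerating (MSR) code. The code has parameters $n=qt$, $k=q(t-1)$, $d=n-1$, $\alpha=q^t$, $\beta=q^{t-1}$, and is explicit over every field with at least $n$ elements. Data collection and node repair are both deduced from one lemma, which is proved by examining a single symbol in the first nonzero plane of a codeword. The proof needs no classification of erasures, no rounds of decoding and no recursion through intermediate codes. The same lemma covers arbitrary alphabets, and repair from $d<n-1$ nodes under the known restriction on the helper set.
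\end{abstract}

\section{Introduction}

An $((n,k,d),(\alpha,\beta))$ regenerating code~\cite{Dim} over $\FQ$ spreads a file of $M$ symbols over $n$ nodes, each of which holds $\alpha$ symbols. It must support two operations. In {\em data collection}, the file is rebuilt from any $k$ nodes. In {\em node repair}, the exact contents of a failed node are rebuilt from $d$ helper nodes that send $\beta$ symbols each. Repair is {\em help-by-transfer} if the helpers send stored symbols without computing on them.

The cut-set bound of~\cite{Dim} states that
\[
M \ \le\ \sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta\}.
\]
MSR codes are those that attain it with $M=k\alpha$ and $\alpha=(d-k+1)\beta$.

\subsection{Literature and Contribution}

The product-matrix codes~\cite{RSK} are MSR codes for $d\ge 2k-2$, which confines them to low rates. High-rate codes with $d=n-1$, all-node repair and sub-packetization $\alpha=r^{n/r}$, where $r=n-k$, were shown to exist over large fields in~\cite{SAK}. Explicit codes over small fields were found by Ye and Barg~\cite{YB} and, independently, by Sasidharan, Vajha and Kumar~\cite{SVK}. Li, Tang and Tian~\cite{LTT} obtain the same parameters by iterating a transformation of MDS codes. All three constructions couple pairs of symbols from different codewords of an MDS code. The resulting code is now called the Clay code~\cite{Clay,Survey}, and its sub-packetization is optimal for help-by-transfer repair~\cite{BVK}. Later work treats arbitrary helper sets~\cite{LWHY} and cooperative repair~\cite{ZXL}.

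We reprove the main result of~\cite{SVK}, stated below as Theorem~\ref{thm:main}, for the same code and under the same hypotheses. Only the proof is offered as new. Its core is Lemma~\ref{lem:main}, from which the two MSR properties follow in Section~\ref{sec:verify}. Section~\ref{sec:dec} gives the decoder, and explains what is borrowed from earlier proofs and which of their steps are avoided. Sections~\ref{sec:generic} and~\ref{sec:d} prove the two extensions given in~\cite{SVK}. The only outside fact used is that Reed--Solomon codes are MDS.

\section{Description of the Code}\label{sec:code}

Everything in this section is taken from~\cite{SVK}, with lighter notation.

\subsection{Parameters}

Fix integers $q,t\ge2$ and put
\[
n=qt,\qquad k=n-q,\qquad d=n-1,\qquad \alpha=q^t,\qquad \beta=q^{t-1}.
\]
Let $\cJ$ be any $[n,k]$ MDS code over $\FQ$, so that no nonzero word of $\cJ$ vanishes on $k$ coordinates. Let $u\in\FQ\setminus\{0,1,-1\}$. Both are available whenever $Q\ge n$: take $\cJ$ to be a Reed--Solomon code, and note that $n\ge4$. Thus the field of a length-$n$ Reed--Solomon code suffices, which is the meaning of the field-size bound in~\cite{SVK}.

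\subsection{Planes and Companions}

Divide the $n$ nodes into {\em sections} $S_1,\dots,S_t$ of size $q$. A {\em plane} is a choice of one node from each section, that is, an element of
\[
\cZ=S_1\times\dots\times S_t .
\]
For $a\in S_y$, let $z[a]$ be the plane obtained from $z$ by replacing $z_y$ with $a$. A {\em cell} is a pair $s=(a,z)$ consisting of a node and a plane. Its {\em companion} is
\[
s^*=(z_y,\,z[a]),\qquad\text{where } a\in S_y .
\]
This operation swaps $a$ with $z_y$, so $s^{**}=s$, and $s^*=s$ exactly when $a=z_y$.

\subsection{Stored and Transformed Symbols}

Given an array $A$ with a symbol of $\FQ$ in each cell, define an array $B$ by
\begin{equation}\label{eq:couple}
B(s)=\begin{cases}A(s)+uA(s^*), & s^*\ne s,\\ A(s), & s^*=s.\end{cases}
\end{equation}
The code $\cC$ consists of all $A$ such that $B(\cdot,z)\in\cJ$ for every plane $z$. Node $a$ stores the $\alpha$ symbols $A(a,\cdot)$. With $S_y=\mathbb{Z}_q\times\{y\}$, substituting \eqref{eq:couple} into the parity checks of $\cJ$ gives the defining equations in~\cite{SVK}.

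The proof uses one property of the coupling:
\begin{quote}
(R)\quad {\em Any two of $A(s),A(s^*),B(s),B(s^*)$ determine the other two. In particular, if two of them vanish, then all four do.}
\end{quote}
Indeed, for $s^*\ne s$ the four values are $X$, $Y$, $X+uY$ and $uX+Y$, and no two of these linear forms are proportional. For $s^*=s$ the four values coincide. The linear map $A\mapsto B$ is therefore invertible, and $\dim\cC=k\alpha$.

\begin{thm}[\cite{SVK}]\label{thm:main}
The code $\cC$ is an $((n,k,d),(\alpha,\beta))$ MSR code in which every node has help-by-transfer repair.
\end{thm}

\section{The First Nonzero Plane}

\begin{lem}\label{lem:main}
Let $K$ be a set of $k$ nodes, and let $\cP$ be a set of planes such that $z[a]\in\cP$ whenever $z\in\cP$ and $a\in K$. For $A\in\cC$, the values of $A$ on $K\times\cP$ determine $B(\cdot,z)$ for every $z\in\cP$.
\end{lem}

\begin{proof}
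If not, then by linearity some $A\in\cC$ vanishes on $K\times\cP$ while $B(\cdot,z)\ne0$ for some $z\in\cP$. Number the nodes so that those of $K$ come first, and take the lexicographically first such $z$.

Since $\cJ$ is MDS, $B(a,z)\neq0$ for some $a\in K$. Let $(b,w)$ be the companion of $(a,z)$, so that $w=z[a]\in\cP$. As $A(a,z)=0\ne B(a,z)$, rule (R) gives
\[
A(b,w)\ne0\qquad\text{and}\qquad B(b,w)\ne0 .
\]
The first of these forces $b\notin K$. Hence $w$, which is $z$ with $b$ replaced by $a$, precedes $z$. The second then contradicts the choice of $z$.
\end{proof}

\section{Verifying the Properties of an MSR Code}\label{sec:verify}

\subsection{Node Repair}\label{sec:repair}

Suppose that node $p\in S_y$ fails. Every other node sends its symbols in the $\beta$ planes
\[
\cP=\{z\in\cZ : z_y=p\}.
\]
Let $K$ be the set of $k$ helpers outside $S_y$. For $a\in K$, passing from $z$ to $z[a]$ leaves $z_y$ unchanged. So Lemma~\ref{lem:main} applies, and $B$ is known on all planes of $\cP$.

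Consider a lost symbol $A(p,z)$. If $z_y=p$, it equals the known symbol $B(p,z)$. Otherwise its companion cell $(z_y,z[p])$ belongs to a helper and lies in a plane of $\cP$. Both $A$ and $B$ are known at that cell, and (R) yields $A(p,z)$.

\subsection{Data Collection}

Given any set $K$ of $k$ nodes, Lemma~\ref{lem:main} with $\cP=\cZ$ shows that their contents determine $B$, and hence $A$.

Since $\dim\cC=k\alpha$ and $\alpha=q\beta=(d-k+1)\beta$, this completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\section{Decoding in a Single Pass}\label{sec:dec}

\subsection{The Decoder}

Both operations reduce to repeated erasure decoding of $\cJ$, as they do in~\cite{SVK}. Here one routine serves for both. With $K$, $\cP$ and the numbering of Lemma~\ref{lem:main}, visit the planes $z\in\cP$ in lexicographic order. For each $a\in K$, let $(b,w)=(a,z)^*$. By \eqref{eq:couple},
\[
B(a,z)=\begin{cases}
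A(a,z), & b=a,\\
A(a,z)+uA(b,w), & b\in K\setminus\{a\},\\
(1-u^2)A(a,z)+uB(b,w), & b\notin K.
\end{cases}
\]
Every $A$-symbol on the right lies in $K\times\cP$, and in the last line $w$ is an earlier plane of $\cP$. So these $k$ symbols can be computed, and one call to the decoder of $\cJ$ completes $B(\cdot,z)$. Data collection takes $\alpha$ calls and repair takes $\beta$.

\subsection{Systematic Encoding and Shortening}

Restriction of $\cC$ to any $k$ nodes is injective, and so is bijective by dimension. We may therefore fill these nodes with the message and obtain the others by decoding. We may also set $\delta<k$ nodes to zero and delete them. Their contents are then known in every repair and every data collection, which gives an $(n-\delta,k-\delta,d-\delta)$ MSR code with the same $\alpha$ and $\beta$. This covers lengths not divisible by $n-k$.

\subsection{An Example for $q=2$, $t=2$}

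Let $S_1=\{1,3\}$, $S_2=\{2,4\}$, $K=\{1,2\}$ and $v=1-u^2$. Each row below lists the two symbols passed to the decoder of $\cJ$. They involve only the contents of $K$ and planes decoded in earlier rows.
\[
\begin{array}{c|l|l}
z & B(1,z) & B(2,z)\\ \hline
12 & A(1,12) & A(2,12)\\
14 & A(1,14) & vA(2,14)+uB(4,12)\\
32 & vA(1,32)+uB(3,12) & A(2,32)\\
34 & vA(1,34)+uB(3,14) & vA(2,34)+uB(4,32)
\end{array}
\]

\subsection{Comparison with Earlier Proofs}

The earlier proofs known to us take one of two routes.

The first solves for the stored symbols of the erased nodes. Ye and Barg~\cite{YB} do so by elimination in a block submatrix of the parity-check matrix. In~\cite{SVK}, and in the decoder of~\cite{Clay}, the planes are ranked by an intersection score. The proof in~\cite{SVK} splits the erasures in each plane into three classes. For one class, the stored symbol cannot be found until a second plane has been decoded. That plane is shown to have the same score, and the induction advances in rounds. Lemma~\ref{lem:main} asserts only that $B$ is determined, and starts from a cell of a surviving node. The mutual dependence between planes then never arises, so the classes and the rounds are not needed.

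The second route, due to Li, Tang and Tian~\cite{LTT}, couples one section at a time. It needs three statements about each step: the MDS property survives, the new section has optimal repair, and the sections treated earlier keep their optimal repair. The first of these is itself proved by decoding in two stages. The recent framework of~\cite{ZXL} also composes such steps. Lemma~\ref{lem:main} treats all sections at once, so there are no intermediate codes and no repair property to carry through a recursion. Both routes also treat repair separately from data collection, whereas here the two are choices of $\cP$ in one lemma.

Several ingredients are borrowed. Rule (R), the choice of helper data and the last step of the repair argument are in~\cite[Sec.~VI]{SVK}. The lexicographic order does the job of the intersection score of~\cite{SVK}, and choosing a first nonzero term is a standard device. Cancelling a coupling with a symbol of an already decoded layer is the idea of piggybacking~\cite{Piggy}. It is also used in~\cite{LTT}, whose recursion unrolls to a decoding schedule much like the one above. The contribution of this paper is the statement of Lemma~\ref{lem:main} and its direct proof.

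\section{The Code over an Arbitrary Alphabet}\label{sec:generic}

As in~\cite[Sec.~VI]{SVK}, let $\cJ$ be an $(n,Q^k,n-k+1)$ MDS code and $\cJ_4$ a $(4,Q^2,3)$ MDS code over any alphabet of size $Q$, such as $\mathbb{F}_2^m$. Neither need be linear. Order each pair of distinct companions as $(s,s^*)$, and replace \eqref{eq:couple} by
\[
\bigl(B(s),B(s^*),A(s),A(s^*)\bigr)\in\cJ_4 ,
\]
keeping $B(s)=A(s)$ when $s^*=s$.

Any two coordinates of $\cJ_4$ take each pair of values exactly once. Hence $A\mapsto B$ is a bijection, $|\cC|=Q^{k\alpha}$, and any two of the four symbols determine the others. In (R) and in the proof of Lemma~\ref{lem:main}, compare two codewords that agree on $K\times\cP$, and read ``zero'' as ``equal in the two codewords''. Every step remains valid. Section~\ref{sec:verify} then applies as written, with $|\cC|=Q^{k\alpha}$ in place of the dimension count.

\section{Repair for $d<n-1$ with Restricted Helper Sets}\label{sec:d}

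Let $q\le d\le n-2$, and build $\cC$ from an MDS code $\cJ$ with $k=d-q+1$, keeping $n$, $\alpha$ and $\beta$. Lemma~\ref{lem:main} does not depend on the value of $k$, so data collection is unaffected.

Suppose that the $d$ helpers of a failed node $p$ include the $q-1$ other nodes of its section, which is the restriction imposed in~\cite{YB} and~\cite[Sec.~VII]{SVK}. Then exactly $k$ helpers lie outside that section. Taking them as $K$, the argument of Section~\ref{sec:repair} repairs $p$ from $\beta=\alpha/(d-k+1)$ stored symbols of each helper.

\end{document}
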